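# Exponentiability for relational Horn theories: an exact criterion and what can be decided

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the exponentiable morphisms in the category of models of an arbitrary relational Horn theory. We deduce exact syntactic tests for this category to be cartesian closed, locally cartesian closed, or a quasitopos. For finite theories, each of these three properties is EXPTIME-complete. Parker asked whether his sufficient condition for exponentiability, convexity, is necessary, and for which theories. We show that necessity can fail for every axiomatization of a given class of models, and that it is undecidable whether it holds.

## 1. Introduction

A morphism $f:X\to Z$ is *exponentiable* if pullback along $f$ has a right adjoint. An object $X$ is exponentiable if $X\to 1$ is.

### Previous results

Parker [P, Theorems 6.5 and 7.8] proved that *convex* morphisms are exponentiable for two classes of reflexive relational Horn theories, with restricted equality axioms. One class has discrete signatures and the other has complete Heyting algebras as signatures. The two definitions of convexity differ. He also showed that *safe* and *very safe* axioms give cartesian closure and local cartesian closure, respectively. He asked whether convexity is necessary, for which theories it is necessary, and whether one approach covers all preordered signatures [P, Remarks 6.6, 7.9 and 7.18].

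Exact criteria are known for particular families:

- Exponentiable morphisms were characterized for posets by Niefield [N], and for quantale- and quantaloid-enriched categories by Clementino–Hofmann [CH] and Clementino–Hofmann–Stubbe [CHS].
- Cartesian closure was characterized for $[0,1]$-enriched categories by Lai–Luo [LL], and for quantaloid-enriched categories by Stubbe–Yu [SY].

There are also abstract criteria, going back to Day's reflection theorem [D]. Thompson and Carlson [TC, Corollary 3.3] show that a model $A$ of a limit sketch is exponentiable exactly when $-\times A$ preserves the colimits arising from the cones of the sketch.

### New results

1. **An exact criterion** (Theorem 1). It applies to every relational Horn theory, including non-reflexive and infinitary theories with arbitrary equality axioms. It implies both of Parker's convexity theorems.
2. **Exact tests on the axioms** for cartesian closure, local cartesian closure and being a quasitopos (Theorem 3).
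3. **Decidability and complexity** (Theorem 5). For finite theories these three properties are EXPTIME-complete. They are NP-complete when arities are bounded by any fixed $r\ge5$.
4. **Convexity is not necessary** (Theorem 7). There is a finite theory whose exponentiable objects are neither closed under products nor first-order axiomatizable. No change of axioms makes convexity necessary for it.
5. **Necessity of convexity is undecidable** (Theorem 8). Thus the characterization Parker asked for cannot be effective.

Theorem 1 is an explicit syntactic counterpart of the principle in [D, TC], and its sufficiency proof extends Parker's partial product construction. The other results are built on it and, to my knowledge, have no earlier counterpart for general relational Horn theories.

## 2. Conventions

Let $\Pi$ be a set of relation symbols of finite positive arities, and put $\Pi_==\Pi\cup\{=\}$. The symbol $=$ always denotes actual equality. Write $[n]=\{1,\dots,n\}$.

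An *atom* on a set $V$ is an expression $R(v_1,\dots,v_n)$ with $R\in\Pi_=$ and $v_i\in V$. It is *relational* if $R\in\Pi$. A *loop* is a relational atom $R(v,\dots,v)$.

A *theory* $\mathbb T$ is a set of axioms $\Phi\Rightarrow\psi$, where $\Phi$ is a set of atoms and $\psi$ is an atom. When an axiom is under discussion, $V$ denotes its set of variables. Let $\mathcal K$ be the category of models of $\mathbb T$, including the empty model, and homomorphisms. It is complete and cocomplete, and its limits are computed as for relational structures.

A *solution* of $\Phi$ in $Y$ is a map $V\to Y$ making every atom of $\Phi$ true. We write $\Phi\vdash\Psi$ if every solution of $\Phi$ in a model of $\mathbb T$ is a solution of $\Psi$. This relation is transitive and is preserved by substitution of variables.

The free model $L(V,\Phi)$ is the quotient of $V$ by the equations that $\Phi$ entails. An atom holds in it exactly when $\Phi$ entails that atom. Homomorphisms from $L(V,\Phi)$ to a model $Y$ correspond to solutions of $\Phi$ in $Y$.

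If all axioms have finitely many premises, then $\Phi\vdash\psi$ exactly when $\psi$ has a finite derivation from $\Phi$ using instances of the axioms and the rules of equality.

For $R\in\Pi_=$ of arity $n$, put
$$\Delta_R=L([n],\{R(1,\dots,n)\}),$$
and write $\langle i\rangle$ for the class of $i$ in $\Delta_R$. The model $G=\Delta_=$ has one element, and homomorphisms $G\to Y$ correspond to elements of $Y$.

A *partial product* of $Y$ over $f:X\to Z$ consists of morphisms $p:P\to Z$ and $\varepsilon:P\times_ZX\to Y$ with the following property. For all $q:Q\to Z$ and $g:Q\times_ZX\to Y$, there is a unique $h:Q\to P$ with $ph=q$ and $\varepsilon(h\times_Z1)=g$. In a finitely complete category, $f$ is exponentiable if and only if every $Y$ has a partial product over $f$ [DT, Lemma 2.1].

## 3. The exact criterion

A *face* of an $n$-ary symbol $R\in\Pi_=$ is an atom on $[n]$ entailed by $R(1,\dots,n)$. A *face system* $F$ assigns to each $R\in\Pi_=$ a set $F(R)$ of faces containing $R(1,\dots,n)$. The *full* system consists of all faces.

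For $\varphi=R(v_1,\dots,v_n)$, let $F(\varphi)$ be the image of $F(R)$ under $i\mapsto v_i$. For an axiom $\Phi\Rightarrow\psi$, put
$$\Phi^F=\bigcup_{\varphi\in\Phi}F(\varphi)\ \cup\ \bigcup_{v\in V}F(v=v).$$
Thus $\Phi^F$ contains only consequences of single premises and of single variables.

Given a homomorphism $f:X\to Z$ and a map $\kappa:V\to Z$, put
$$V_\kappa=\{(v,x)\in V\times X:\kappa v=fx\}.$$
A *lift* of $S(w_1,\dots,w_m)$ is an atom $S((w_1,x_1),\dots,(w_m,x_m))$ on $V_\kappa$ such that $X\models S(x_1,\dots,x_m)$. This includes the case where $S$ is $=$. Write $f^*\Psi$ for the set of all lifts of atoms of $\Psi$.

We say that $f$ *passes* the axiom $\Phi\Rightarrow\psi$ for $F$ if
$$f^*\Phi^F\ \vdash\ f^*F(\psi)\qquad\text{for every solution $\kappa$ of $\Phi$ in $Z$.}$$

**Theorem 1.** For any theory $\mathbb T$ and any morphism $f:X\to Z$ in $\mathcal K$, the following are equivalent.

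(a) $f$ is exponentiable.

(b) $f$ passes every axiom for the full face system.

(c) There is a face system for which $f$ passes every axiom.

*Proof.* **(a)⇒(b).** Let $F$ be full, let $\kappa$ solve $\Phi$ in $Z$, and let $g:V_\kappa\to Y$ solve $f^*\Phi^F$ in a model $Y$. We must show that $g$ solves $f^*F(\psi)$.

Take a partial product $(P,p,\varepsilon)$ of $Y$ over $f$. By the uniqueness clause with $Q=G$, an element $t\in P$ is determined by $p(t)$ and the function $\varepsilon(t,-)$.

Let $\varphi=R(v_1,\dots,v_n)$ be a member of $\Phi$ or an atom $v=v$. Map $\Delta_R$ to $Z$ by $\langle i\rangle\mapsto\kappa v_i$, and consider
$$\Delta_R\times_ZX\to Y,\qquad(\langle i\rangle,x)\mapsto g(v_i,x).$$
The atoms true in $\Delta_R$ are exactly the faces of $R$. So this map is well defined, because $g$ satisfies the lifts of the equations in $F(\varphi)$. It is a homomorphism, because $g$ satisfies the lifts of the relational atoms in $F(\varphi)$.

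We obtain $h_\varphi:\Delta_R\to P$ with
$$p\,h_\varphi\langle i\rangle=\kappa v_i,\qquad \varepsilon(h_\varphi\langle i\rangle,x)=g(v_i,x).$$
Hence $h_\varphi\langle i\rangle$ depends only on the variable $v_i$. Call it $h(v_i)$. The resulting map $h:V\to P$ solves $\Phi$. Since $P$ is a model, $h$ solves $F(\psi)$. Finally, $g(v,x)=\varepsilon(hv,x)$ and $\varepsilon$ is a homomorphism, so $g$ solves $f^*F(\psi)$.

**(b)⇒(c)** is immediate.

**(c)⇒(a).** Fix such a system $F$ and a model $Y$. Let $P$ consist of the pairs $(z,j)$, where $z\in Z$ and $j:f^{-1}(z)\to Y$ preserves every symbol occurring in $F(=)$.

For $R\in\Pi$, declare $P\models R((z_1,j_1),\dots,(z_n,j_n))$ when both of the following hold:

- $Z\models R(z_1,\dots,z_n)$.
- For every $S(i_1,\dots,i_m)\in F(R)$ and every $\bar x\in S^X$ with $fx_k=z_{i_k}$ for all $k$, we have $Y\models S(j_{i_1}x_1,\dots,j_{i_m}x_m)$.

For a map $h:V\to P$, write $hv=(\kappa v,j_v)$ and define $\hat h:V_\kappa\to Y$ by $\hat h(v,x)=j_vx$. Then, for every atom $\varphi$,
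$$h\text{ solves }\varphi\iff\kappa\text{ solves }\varphi\text{ and }\hat h\text{ solves }f^*F(\varphi).\tag{$*$}$$
For relational atoms this is the definition. Let $\varphi$ be $u=v$. If $hu=hv$, the right side holds because $j_u=j_v$ preserves the symbols of $F(=)$. Conversely, if $\kappa u=\kappa v$, the lifts $(u,x)=(v,x)$ force $j_u=j_v$.

Suppose that $h$ solves the premises of an axiom $\Phi\Rightarrow\psi$. By $(*)$, applied to the premises and to the atoms $v=v$, the map $\kappa$ solves $\Phi$ and $\hat h$ solves $f^*\Phi^F$. Hence $\kappa$ solves $\psi$, and by (c), $\hat h$ solves $f^*F(\psi)$. By $(*)$, $h$ solves $\psi$. Thus $P$ is a model.

The maps $p(z,j)=z$ and $\varepsilon((z,j),x)=jx$ are homomorphisms. For $\varepsilon$ this uses $R(1,\dots,n)\in F(R)$.

Given $q:Q\to Z$ and $g:Q\times_ZX\to Y$ in $\mathcal K$, the only possible factorization is $h(a)=(qa,g(a,-))$. If an atom $\varphi$ is true in $Q$, then so is every atom of $F(\varphi)$, and therefore $g$ solves $f^*F(\varphi)$. Taking $\varphi$ to be $a=a$ shows that $h(a)\in P$. Now $(*)$ shows that $h$ is a homomorphism. So $P$ is a partial product. ∎

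For example, take the axiom $x\le y,\ y\le z\Rightarrow x\le z$ of preorders. The lifted premises relate points within each of three fibres, from the first fibre to the second, and from the second to the third. A chain from the first fibre to the third must meet the second. This gives the interpolation-lifting condition of [N].

### Relation to convexity

Call $\mathbb T$ a *Parker theory* if it satisfies the hypotheses of [P, §6]:

- It contains all reflexivity axioms $\Rightarrow R(v,\dots,v)$.
- No premise is an equation.
- The premises of an axiom with conclusion $u=v$ have exactly the variables $u,v$.

A morphism $f$ is *convex* for $\Phi\Rightarrow R(\bar v)$ if the following holds. Whenever $\kappa$ solves $\Phi$ in $Z$ and $\bar x\in R^X$ lies over $\kappa\bar v$, there is a solution $\lambda$ of $\Phi$ in $X$ with $f\lambda=\kappa$ and $\lambda\bar v=\bar x$. It is *convex* if this holds for every axiom with relational conclusion other than the reflexivity axioms. An object $X$ is convex if $X\to1$ is. Choosing solutions coordinatewise shows that convex objects are closed under products.

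For a Parker theory, define a face system $F_0$ by
$$F_0(R)=\{R(1,\dots,n)\}\quad(R\in\Pi),\qquad F_0(=)=\{1=2\}\cup\{R(1,\dots,1):R\in\Pi\}.$$

**Lemma 2.** For $F_0$, every morphism passes the reflexivity axioms, the equality axioms, and each axiom for which it is convex.

*Proof.* For a reflexivity axiom, $F_0(\psi)\subseteq\Phi^{F_0}$.

For $\Phi\Rightarrow u=v$, the loops in $F_0(u=v)$ already lie in $\Phi^{F_0}$. Also $\kappa u=\kappa v$. For $x$ in this fibre, reflexivity of $X$ shows that $w\mapsto(w,x)$ sends $\Phi$ into $f^*\Phi$. The axiom then gives $(u,x)=(v,x)$.

In the convex case, apply the axiom under the substitution $v\mapsto(v,\lambda v)$. ∎

Thus Theorem 1 implies [P, Theorem 6.5].

To recover the Heyting case [P, Theorem 7.8], enlarge $F_0(R)$ to $\{S(1,\dots,n):S\le R\}$. Reflexivity and equality axioms pass as before, and order axioms have $F(\psi)\subseteq\Phi^F$. Join axioms pass because $S\le\bigvee R_i$ implies $S=\bigvee(S\wedge R_i)$. For an instance of a schema, convexity in the sense of [P, Definition 7.3] bounds the symbol of each required lift by a join of symbols, each derivable at that tuple by one instance of the schema. The join and order axioms then derive the lift.

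## 4. Cartesian closure, local cartesian closure and quasitoposes

Fix a face system $F$, an axiom $\Phi\Rightarrow\psi$, and an atom $e=S(w_1,\dots,w_m)\in F(\psi)$. On the variable set $V\times[m]$, define
$$\begin{aligned}
\Gamma_e&=\{Q((u_1,i_1),\dots,(u_k,i_k)):Q(\bar u)\in\Phi^F,\ Q(\bar\imath)\in F(S)\},\\
\delta_e&=S((w_1,1),\dots,(w_m,m)),\\
W_e&=\{(u,i):\Phi\vdash u=w_i\}.
\end{aligned}$$
Here $Q$ ranges over $\Pi_=$. Let $\Lambda_e$ consist of the atoms of $\Gamma_e$ whose arguments all lie in $W_e$.

Recall that a *quasitopos* is a finitely complete, finitely cocomplete, locally cartesian closed category with a classifier of strong subobjects.

**Theorem 3.** Let $\mathbb T$ be any theory. In each statement below, the condition may equivalently be required for the full face system or for some face system.

1. $\mathcal K$ is cartesian closed if and only if $\Gamma_e\vdash\delta_e$ for every axiom and every $e\in F(\psi)$.
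2. $\mathcal K$ is locally cartesian closed if and only if $\Lambda_e\vdash\delta_e$ for every axiom and every $e\in F(\psi)$.
3. $\mathcal K$ is a quasitopos if and only if it is locally cartesian closed and at least one of the following holds:
   - (i) $\varnothing\vdash x=y$, for distinct variables $x,y$.
   - (ii) For every axiom, each equation in $F(\psi)$ belongs to the equivalence relation on $V$ generated by the equations in $\Phi^F$.

*Proof.* We prove sufficiency for arbitrary $F$ and necessity for full $F$.

**Sufficiency in 1 and 2.** Take $f:X\to Z$, a solution $\kappa$ of $\Phi$ in $Z$, and a lift $S((w_1,x_1),\dots,(w_m,x_m))$ of $e$. The substitution $(u,i)\mapsto(u,x_i)$ maps $W_e$ into $V_\kappa$, since $\kappa u=\kappa w_i=fx_i$. It sends $\Lambda_e$ into $f^*\Phi^F$, because $X$ satisfies every face of $S$ at $\bar x$. It sends $\delta_e$ to the given lift.

If $Z=1$, the same argument works with $V\times[m]$ and $\Gamma_e$ in place of $W_e$ and $\Lambda_e$. Theorem 1 gives both assertions.

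**Necessity in 1 and 2.** For 2, take $Z=L(V,\Phi)$ with its canonical solution $\kappa$. Take $X=\Delta_S$ and $f\langle i\rangle=\kappa w_i$. This is a homomorphism since $\Phi\vdash e$. Theorem 1 gives
$$f^*\Phi^F\vdash S((w_1,\langle1\rangle),\dots,(w_m,\langle m\rangle)).$$
Choose a representative $r(c)\in[m]$ of each $c\in\Delta_S$. The substitution $(u,c)\mapsto(u,r(c))$ sends $f^*\Phi^F$ into $\Lambda_e$. Moreover, $\Lambda_e$ contains the equations $(w_i,r\langle i\rangle)=(w_i,i)$. Hence $\Lambda_e\vdash\delta_e$.

For 1, repeat this argument with $Z=1$ and $\Gamma_e$.

**Statement 3.** Let $\Omega$ be the structure on $\{0,1\}$ in which $R$ holds of exactly the tuples satisfying the equations in $F(R)$. Distinct classes of an equivalence relation can be separated by a map to $\{0,1\}$. So (ii) says exactly that $\Omega$ is a model.

Every strong monomorphism is an embedding of an induced substructure. To see this, factor it through the substructure induced on its image, and note that surjections are epimorphisms.

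Under (ii), every function from a model to $\Omega$ is a homomorphism. Thus an embedding is the pullback of the point $1\in\Omega$ along exactly one morphism, its characteristic function. Such pullbacks are strong monomorphisms, so $\Omega$ is a classifier.

Under (i), $\mathcal K$ is a preorder. Its strong monomorphisms are isomorphisms, and the terminal object is a classifier.

Conversely, suppose that $\mathcal K$ is a quasitopos and (i) fails. Pullback functors are left adjoints, so they preserve epimorphisms. If an epimorphism $A\to B$ missed an element, pulling back along that element $G\to B$ would make $\varnothing\to G$ an epimorphism. This is impossible, since some model has two distinct elements. So epimorphisms are surjective, and consequently all embeddings are strong.

It follows that homomorphisms from $X$ to the classifier $\Omega'$ correspond to subsets of $X$. Taking $X=G$ shows that $\Omega'$ has two elements. Hence every function from a model to $\Omega'$ is a homomorphism. Taking $X=\Delta_R$ for each $R$ shows that $\Omega'\cong\Omega$. Thus $\Omega$ is a model. ∎

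This gives a converse to Parker's theorem on safe axioms. A rule $\Psi\Rightarrow R(\bar v)$, with the $v_i$ distinct, is *safe* if $R(\bar v)\vdash\rho\Psi$ for some retraction $\rho$ of its variables onto the $v_i$. It is *very safe* if, in addition, it has no other variables. A *face rule* is a rule $R(1,\dots,n)\Rightarrow e$, where $R\in\Pi$ and $e$ is a face of $R$.

**Corollary 4.** Suppose that $\mathbb T$ does not use equality and that $\mathcal K$ is cartesian closed (respectively, locally cartesian closed). Then $\mathcal K$ can be axiomatized by reflexivity axioms, face rules and safe (respectively, very safe) rules.

*Proof.* Let $F$ be full. The two-element structure with all relations full is a model. So the equations in $\Gamma_\psi$ are trivial and can be dropped, and $W_\psi$ consists of the variables $(w_i,i)$ of $\delta_\psi$.

The rule $\Gamma_\psi\Rightarrow\delta_\psi$ is valid by Theorem 3. It is safe by the retraction $(u,i)\mapsto(w_i,i)$. Substituting $(u,i)\mapsto u$ shows that it implies $\Phi^F\Rightarrow\psi$. Together with the valid reflexivity axioms and face rules, it therefore implies $\Phi\Rightarrow\psi$. In the local case use $\Lambda_\psi\Rightarrow\delta_\psi$. ∎

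Distinctness of the $v_i$ matters, and [P, Theorem 6.15] must be read with this restriction. The theory $\Rightarrow R(x,x,y)$ would otherwise be vacuously very safe. But its $\Gamma_\psi$ does not entail $R((x,1),(x,2),(y,3))$, so its category of models is not cartesian closed.

## 5. Complexity

A *finite theory* has a finite signature and finitely many axioms, each with finitely many premises. Arities are written in unary.

**Theorem 5.** Consider the three problems of deciding, given a finite theory, whether $\mathcal K$ is cartesian closed, locally cartesian closed, or a quasitopos.

1. Each is EXPTIME-complete.
2. Each is in NP for any fixed bound on arities, and NP-complete if the bound is at least $5$.

The lower bounds hold for Parker theories without equality. Moreover, for a fixed finite theory, exponentiability of a morphism between finite models is decidable in polynomial time.

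*Proof.* **Upper bounds.** Every variable set in Theorem 3 has polynomial size, so it carries at most exponentially many atoms. The consequences of a set of atoms can be computed by repeatedly trying all substitutions into the axioms and equality rules. This takes exponential time. We can therefore compute the full face system and perform all the tests in exponential time.

With bounded arity, each of these variable sets carries only polynomially many atoms. Every valid entailment then has a derivation of polynomial length, with each step certified by a substitution. Guess a face system $F$, together with derivations showing that its members are faces. Then guess the derivations required by Theorem 3. For the local test, also certify that each variable used lies in $W_e$. Condition 3(i) has a derivation as a certificate, and 3(ii) is checkable in polynomial time. Since Theorem 3 allows any face system, we need not certify that $F$ is full. This proves membership in NP.

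For a fixed theory and a finite morphism, Theorem 1 involves polynomially many maps $\kappa$, each requiring a polynomial-time closure computation.

**Lower bounds.** We reduce from Datalog evaluation. An instance consists of a finite set $\mathbb H$ of equality-free rules, a set $D$ of relational atoms on $[k]$, and a goal atom $\gamma$ on $[k]$. We may assume $k\ge2$. The question is whether $\gamma$ belongs to the closure $\overline D$ of $D$ under $\mathbb H$. This problem is EXPTIME-complete [DEGV, §4]. Constants in rules can be replaced by singleton unary predicates.

The problem is NP-hard already for $k=3$ and arities at most $2$. Let $D$ be the symmetric edge relation of a triangle. Take one rule whose premises are the edges of a given graph and whose conclusion is $g(v)$, for some vertex $v$. Then $g(1)\in\overline D$ exactly when the graph is 3-colourable.

Given an instance, take new $k$-ary symbols $H,A,B,C$. For each $n$-ary symbol $Q$ of the instance, take a $(k+n)$-ary symbol $Q'$. Let $\bar c=(c_1,\dots,c_k)$ be new distinct variables. For an atom $\varphi=Q(\bar x)$ put $\varphi'=Q'(\bar c,\bar x)$. For atoms on $[k]$, also replace each $i$ by $c_i$.

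Let $J$ range over $A,B,C$ and the symbols $Q'$. In $J(\bar c,\bar x)$, the tuple $\bar x$ consists of further distinct variables and may be empty. The theory consists of reflexivity and the following axioms:

- (a) $J(\bar c,\bar x)\Rightarrow H(\bar c)$.
- (b) $H(\bar c)\Rightarrow d'$, for $d\in D$.
- (c) $H(\bar c),\Phi'\Rightarrow\psi'$, for $\Phi\Rightarrow\psi$ in $\mathbb H$.
- (d) $\gamma'\Rightarrow J(\bar c,\bar x)$.
- (e) $A(\bar c),B(\bar c)\Rightarrow C(\bar c)$.

The construction takes polynomial time, and the colouring instances give arities at most $5$. It suffices to show that $\mathcal K$ is a quasitopos if $\gamma\in\overline D$, and is not cartesian closed otherwise.

*Suppose $\gamma\in\overline D$.* By (b) and (c), $H(\bar c)\vdash\gamma'$. By (a) and (d), every model satisfies $J(\bar c,\bar x)\Leftrightarrow H(\bar c)$. Conversely, these equivalences turn any reflexive relation $H$ into a model. So $\mathcal K$ is isomorphic to the category of sets with one reflexive $k$-ary relation. This is a quasitopos by Lemma 2 and Theorems 1 and 3.

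*Suppose $\gamma\notin\overline D$.* Put $\iota=(1,\dots,k)$. Define a structure $M$ on $[k]$ whose true relational atoms are:

- all atoms whose first $k$ arguments are equal;
- $H(\iota)$;
- $Q'(\iota,\bar x)$, for $Q(\bar x)\in\overline D$.

Obtain $M_A,M_B,M_C$ by adding $A(\iota),B(\iota),C(\iota)$, respectively. All four structures are models: each of (a)–(e) involves a single prefix $\bar c$, and at the prefix $\iota$ neither (d) nor (e) applies.

Put $\tau=((1,1),\dots,(k,k))$. Obtain $N$ from $M\times M$ by making $A,B,C$ true on every tuple that satisfies $H$, except $\tau$. This only adds atoms, and it preserves (a)–(d). Axiom (e) holds because $A^N=B^N=C^N$. So $N$ is a model.

Apply Theorem 3(1) to axiom (e), with full $F$ and $e=C(\bar c)$. Identify $c_i$ with $i$. Each atom of $\Phi^F$ is true in $M_A$ or in $M_B$, and each atom of $F(C)$ is true in $M_C$.

An atom of $\Gamma_e$ whose symbol is not $A$, $B$ or $C$ is therefore true in $M\times M$. For any other atom of $\Gamma_e$, its tuple satisfies $H$. That tuple is not $\tau$, since none of $A,B,C$ holds at $\iota$ both in $M_C$ and in one of $M_A,M_B$.

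Thus $\Gamma_e$ is true in $N$, while $\delta_e=C(\tau)$ is false. So $\mathcal K$ is not cartesian closed. ∎

## 6. Convexity is not necessary

**Lemma 6.** Let $\mathbb T$ be a finite Parker theory and let $F$ be full. Let $\Phi\Rightarrow\psi$ be an axiom with relational conclusion, and assume that $\Phi$ entails no equation between distinct variables. Let $f:X\to Z$ be exponentiable and let $\kappa$ solve $\Phi$ in $Z$.

Then every lift of $\psi$ has a derivation from $f^*\Phi^F$ using only axioms with relational conclusions. Every atom in this derivation is a lift of an atom entailed by $\Phi$.

*Proof.* A derivation exists by Theorem 1. The projections from $V_\kappa$ to $L(V,\Phi)$ and to $X$ both solve $f^*\Phi^F$. So every consequence of $f^*\Phi^F$ is a lift of a consequence of $\Phi$. In particular, every equation derived is trivial, and the steps involving equality can be removed. ∎

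Let $\mathbb T_0$ have three reflexive binary symbols $E,R,S$ and the axioms
$$E(x,y),\,R(y,z)\Rightarrow R(x,z),\tag{1}$$
$$S(x,y),\,S(y,x)\Rightarrow R(x,y).\tag{2}$$
Write $E^*$ for the reflexive transitive closure of $E$.

**Theorem 7.** A model $X$ of $\mathbb T_0$ is exponentiable if and only if
$$R(a,b)\implies\exists c\,\bigl(E^*(a,c)\wedge S(c,b)\wedge S(b,c)\bigr).\tag{$\dagger$}$$
The exponentiable objects are closed under neither countable powers nor ultrapowers. Consequently, every Parker theory with the same models has an exponentiable object that is not convex.

*Proof.* Assume $(\dagger)$ and use $F_0$. Every object is convex for (1): give $y$ the value of $x$. For (2), take a lift $R((x,a),(y,b))$, and choose $c$ as in $(\dagger)$. Axiom (2) gives $R((x,c),(y,b))$. An $E$-path from $a$ to $c$ gives a path of lifts of the loop $E(x,x)$. Applying (1) along this path gives the required lift. So $X$ is exponentiable by Lemma 2 and Theorem 1.

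Conversely, let $X$ be exponentiable, let $F$ be full, and let $\Phi$ be the premises of (2). Apart from loops and trivial equations, $\Phi^F$ is just $\Phi$. The only further consequences of $\Phi$ are $R(x,y)$ and $R(y,x)$.

By Lemma 6, whenever $R(a,b)$ holds, the atom $R((x,a),(y,b))$ has a derivation. We find $c$ by induction on its length. If the last step is (2), take $c=a$. Otherwise the last step is (1), with premises $E((x,a),(u,a'))$ and $R((u,a'),(y,b))$. Since $\Phi\vdash E(x,u)$, we have $u=x$. Also $E(a,a')$ holds in $X$, so the induction hypothesis for $(a',b)$ gives the required $c$.

Now take $X=\mathbb N$. Let $S$ be equality, let $R$ be $\le$, and let $E(a,b)$ mean $b\in\{a,a+1\}$. This model satisfies $(\dagger)$. In its countable power, and in any nonprincipal ultrapower over $\mathbb N$, the relation $S$ is still equality. The sequences $(0,0,0,\dots)$ and $(0,1,2,\dots)$ are $R$-related there, but no finite $E$-path leads from the first to the second. So neither model is exponentiable.

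For any Parker theory, convex objects are exponentiable and closed under products. Thus $X$ is not convex for any Parker theory with these models. ∎

The example also answers the question in the Heyting case [P, Remark 7.9]. Take the subsets of $\{E,R,S\}$ as binary symbols, each denoting the intersection of its members, and take the one-element lattice in every other arity. Express (1) and (2) as schemas whose output symbols are
$$\sigma_1(I,J)=\{R\}\ \text{ if }E\in I,\ R\in J,\qquad \sigma_2(I,J)=\{R\}\ \text{ if }S\in I\cap J,$$
and $\varnothing$ otherwise. The category of models is unchanged up to isomorphism, so $\mathbb N$ is exponentiable. For the instance $(\{S\},\{S\})$ of the second schema at the pair $(0,1)$, Parker's convexity inequality would read $\{R\}\subseteq\varnothing$.

## 7. Necessity of convexity is undecidable

**Theorem 8.** Each of the following properties of a finite Parker theory with arities at most $3$ is undecidable.

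(a) Every exponentiable morphism is convex.

(b) Every exponentiable object is convex.

(c) Some Parker theory with the same models satisfies (a).

(d) The exponentiable objects are closed under products.

(e) The exponentiable objects form a first-order axiomatizable class.

*Proof.* The word problem for finitely presented semigroups is undecidable [Post]. By naming prefixes of words with new generators, and merging generators that are declared equal, we may take an instance in the following form. A semigroup $\mathsf M$ is given by a finite generating set $\Sigma$ and relations $AB=D$ with $A,B,D\in\Sigma$. The question is whether two distinct symbols $U,U'\in\Sigma$ are equal in $\mathsf M$.

Extend $\mathbb T_0$ by a ternary symbol for each member of $\Sigma$, a ternary symbol $K$, and a binary symbol $C$, all reflexive. Add the axioms
$$A(s,x,y),\,B(s,y,z)\Rightarrow D(s,x,z)\quad\text{for each relation }AB=D,\tag{3}$$
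$$U(s,x,y),\,K(s,x,y)\Rightarrow E(x,y),\tag{4}$$
$$U'(s,x,y),\,K(s,x,y)\Rightarrow C(x,y),\tag{5}$$
$$E(x,y),\,C(x,y)\Rightarrow x=y.\tag{6}$$
This is a finite Parker theory. We show that (a)–(e) all hold if $U=U'$ in $\mathsf M$, and all fail otherwise.

The table lists the consequences of the premises of each of (1)–(5), omitting the premises themselves, loops and trivial equations. In each row, the listed atoms, the premises and the loops form a model, so the list is complete.

| Axiom | Further consequences of its premises |
|---|---|
| (1) | $R(x,y)$, $R(x,z)$ |
| (2) | $R(x,y)$, $R(y,x)$ |
| (3) | $D'(s,x,z)$ for each defining relation $AB=D'$ |
| (4) | $E(x,y)$, $R(x,y)$ |
| (5) | $C(x,y)$ |

Likewise, apart from its defining atom, loops and trivial equations, no relation symbol has a face, with the single exception of the face $R(1,2)$ of $E$. So Lemma 6 applies to (1)–(5), and in each case $\psi\notin\Phi^F$.

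**Case 1: $U=U'$ in $\mathsf M$.** Let $f:X\to Z$ be exponentiable. We prove convexity by examining the last step of a shortest derivation supplied by Lemma 6.

*Axioms (3)–(5).* The last step deriving a lift of the conclusion of (3) uses some relation $A'B'=D$. Its premises lie over atoms $A'(s,x,u)$ and $B'(s,u,z)$. The table forces $u=y$, $A'=A$ and $B'=B$. The $X$-coordinates of these premises give the solution required for convexity.

For (4), the last step must be an instance of (4). It has a premise over an atom $K(u,x,y)$, which forces $u=s$. This gives convexity for (4). The same argument works for (5).

*The relation $E$ is equality on each fibre.* Suppose that $E(a,b)$ and $fa=fb$. Let $T$ be this fibre. By reflexivity, constant valuations in $Z$ solve all premises. Convexity for (4) therefore gives $t\in T$ with $U(t,a,b)$ and $K(t,a,b)$. For $A\in\Sigma$, put
$$\rho(A)=\{(c,d)\in T^2:X\models A(t,c,d)\}.$$
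Compose relations from left to right. For each defining relation $AB=D$, axiom (3) gives $\rho(A)\rho(B)\subseteq\rho(D)$, and convexity for (3) gives the reverse inclusion.

Thus $\rho$ extends to a homomorphism from $\mathsf M$ to the semigroup of binary relations on $T$. In particular, $\rho(U)=\rho(U')$. Now (5) gives $C(a,b)$, and (6) gives $a=b$.

*Axioms (1) and (2).* A lift of either conclusion has the form $R((x,a),\xi)$. Its last derivation step cannot be (1) with premises $E((x,a),(x,a'))$ and $R((x,a'),\xi)$. Otherwise $a=a'$ by what we have just proved, and the conclusion would be one of its own premises.

The table leaves one possibility in each case. For (1), the last step is an instance of (1) whose middle point lies over $y$. For (2), it is an instance of (2). Each gives the solution required for convexity.

Hence (a), (b) and (c) hold, and the exponentiable objects are exactly the convex ones. Convexity of an object is preserved by products and is expressed by a first-order sentence. So (d) and (e) hold too.

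**Case 2: $U\ne U'$ in $\mathsf M$.** Let $\mathsf M^1$ be $\mathsf M$ with a new identity $1$ adjoined. For each $n\in\mathbb N$, choose an injection $j_n:\mathsf M^1\to\mathbb N$ with $j_n(1)=n$ and $j_n(U)=n+1$.

Define $X$ on $\mathbb N\sqcup\{t_0,t_1,\dots\}$. Its true relational atoms are all loops, together with
$$A(t_n,j_n(m),j_n(mA)),\qquad K(t_n,n,n+1),\qquad E(n,n+1),\qquad R(n,n'),$$
where $A\in\Sigma$, $m\in\mathsf M^1$ and $n\le n'$.

We check that $X$ is a model and is convex for (1), (3), (4) and (5).

- With first argument $t_n$, the symbol $A$ gives the graph of right multiplication by $A$ on a copy of $\mathsf M^1$, together with $(t_n,t_n)$. With first argument $n$, it gives only $(n,n)$. So $X$ satisfies (3) and is convex for it.
- The atom $U(t_n,n,n+1)$ is true, and $U'(t_n,n,n+1)$ is false. So $X$ satisfies (4) and (5) and is convex for both.
- Axioms (1), (2) and (6) hold by inspection. Convexity for (1) follows by giving $y$ the value of $x$.

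The model $X$ satisfies $(\dagger)$, so it passes (2) for $F_0$, as in Theorem 7. By Lemma 2 and Theorem 1, it is exponentiable.

The proof in Theorem 7 that exponentiable objects satisfy $(\dagger)$ applies unchanged to the present theory. No new axiom has an $R$-atom as its conclusion, and the new consequences of the premises of (2) are all loops.

In the countable power of $X$, and in a nonprincipal ultrapower over $\mathbb N$, the sequences $(0,0,\dots)$ and $(0,1,2,\dots)$ again violate $(\dagger)$. Hence (d) and (e) fail. Each of (a), (b) and (c) implies (d), so they fail as well. ∎
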